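\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dirac}{\partial\!\!\!/}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{$\Spin$-structures and large finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Witten's rigidity theorem for elliptic genera from circle actions to actions by finite $p$-groups. Every such group of symmetries of a compact $\Spin$-manifold acts rigidly on all of Witten's operators after passing to a subgroup whose index is polynomial in a number of twisted harmonic spinors. The degree of the polynomial depends only on the dimension and the mod $p$ Betti numbers. This follows from a transfer theorem: if finitely many twisted Dirac indices of a cyclic $p$-group contain few characters, then a subgroup of small index has, up to a multiple, the fixed point data and all the twisted Dirac indices of a circle action on another $\Spin$-manifold.
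\end{abstract}

\tableofcontents

\section{Introduction}

Circle actions on $\Spin$-manifolds obey two celebrated index theoretic constraints. To state them, let $n$ be even, let $T=\C^n$ be the vector representation of $\Spin(n)$, and let $S=S^+\oplus S^-$ be the spinor representation. For $V\in R(\Spin(n))$, we write $\dirac_X^V$ for the Dirac operator on an $n$-dimensional $\Spin$-manifold $X$, twisted by the virtual bundle associated to $V$. The coefficients of the series
\[
S\otimes\bigotimes_{i\geq1}\bigl(\Sym_{q^i}T\otimes\Lambda_{q^i}T\bigr)
\qquad\text{and}\qquad
\bigotimes_{i\geq1}\bigl(\Sym_{q^{2i}}T\otimes\Lambda_{-q^{2i-1}}T\bigr)
\]
will be called \emph{Witten representations}. The corresponding indices are the coefficients of the elliptic genus in its two cusps.

\begin{theorem}\label{thm:circle}
Let $X$ be a closed $n$-manifold with an $S^1$-action and an $S^1$-equivariant $\Spin$-structure.
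\begin{enumerate}
\item If the action is nontrivial on every component of $X$, then $\ind_{S^1}(\dirac_X)=0$.
\item For every Witten representation $V$, the index $\ind_{S^1}(\dirac^V_X)$ is a multiple of the trivial representation.
\end{enumerate}
\end{theorem}

The first part is due to Atiyah and Hirzebruch \cite{AH}. The second was predicted by Witten \cite{Witten} and proved by Taubes \cite{Taubes} and Bott and Taubes \cite{BT}; see also \cite{Liu}. Hochs and Mathai \cite{HM} showed that compactness can be dropped from the first part, by extending it to proper, cocompact actions by connected Lie groups. Elliptic genera were treated in that setting by Han and Mathai \cite{HanM}.

All these results need a group of positive dimension. Both parts of Theorem \ref{thm:circle} fail for finite groups, as symplectic automorphisms of K3 surfaces show, and elliptic genera of finite group actions form a rich non-rigid theory \cite{Devoto}. The results on cyclic groups of Hirzebruch and Slodowy \cite{HS} and of Dessai \cite{Dessai} assume that the cyclic group lies in a circle acting on the manifold.

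In this paper we prove rigidity for finite $p$-groups, up to a subgroup of controlled index, without assuming that any circle acts. This is Theorem \ref{thm:rigid}. It is deduced from Theorem \ref{thm:transfer}, which constructs a circle action on a different manifold with the same index theory as the given finite action. Corollary \ref{cor:curv} is a Riemannian consequence, and Corollary \ref{cor:AH} contains finite group versions of the theorems of Atiyah--Hirzebruch and Hochs--Mathai.

Two older ideas enter the proof. One is that the integrality of equivariant indices characterises fixed point data. For unitary manifolds this goes back to tom Dieck \cite{tD} and Hattori \cite{Hattori}, building on Conner and Floyd \cite{CF}; we prove the rational $\Spin$ version that we need. The other is the use of Dirichlet's approximation theorem to move small subsets of a cyclic group into the integers, known in additive number theory as rectification \cite{BLR}.

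\section{Results and applications}

Let $M$ be a closed, connected manifold of dimension $n=2r\geq4$ with a $\Spin$-structure. By this we mean a principal $\Spin(n)$-bundle $P\to M$ and an isomorphism $P\times_{\Spin(n)}\R^n\cong TM$, so a Riemannian metric is included. A \emph{$\Spin$-automorphism} is an automorphism of $P$ that induces the derivative of an isometry of $M$. Fix a prime $p$ and an integer
\[
b\geq\dim H^*(M;\F_p).
\]

The ring $R(\Spin(n))$ is the polynomial ring on the fundamental representations $\lambda_1,\dots,\lambda_r$. These are $\Lambda^jT$ for $1\le j\leq r-2$, and $S^{\pm}$. Consider the finite set
\[
\cV_b:=\{\lambda_1^{k_1}\cdots\lambda_r^{k_r};\ 0\leq k_j<2b\}.
\]
An element of the representation ring of a finite cyclic group is called \emph{$h$-sparse} if at most $h$ irreducible representations occur in it. Their multiplicities are not restricted. For an integer $h\geq1$, set
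\[
J(h):=2h^2(130\,b\,n^2h^4)^{rs},\qquad\text{where } s:=1+b+\dots+b^r.
\]
This is a polynomial in $h$ that depends only on $n$ and $b$.

\begin{theorem}\label{thm:transfer}
Let $C$ be a cyclic $p$-group of $\Spin$-automorphisms of $M$. Suppose that $\ind_C(\dirac^V_M)$ is $h$-sparse for all $V\in\cV_b$. Then there are a subgroup $C'<C$ of index at most $J(h)$, an embedding $C'\hookrightarrow S^1$, an integer $k\geq1$, and a closed $n$-manifold $X$ with an $S^1$-action and an $S^1$-equivariant $\Spin$-structure, with the following properties.
\begin{enumerate}
\item The fixed point set $X^{S^1}$ consists of $k$ copies of $M^{C'}$, and the $\Spin$-structures of $X$ and $M$ have $C'$-equivariantly isomorphic restrictions to these sets.
\item For \emph{every} $V\in R(\Spin(n))$,
\[
k\cdot\ind_{C'}(\dirac^V_M)=\ind_{S^1}(\dirac^V_X)|_{C'}.
\]
\end{enumerate}
\end{theorem}

If $p>J(h)$, then $C'=C$. Evaluating the second property at the identity element shows that $X$ has the Pontryagin numbers of $k$ copies of $M$.

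Sparsity is controlled by harmonic spinors. Put
\[
h(M):=\sum_{i=0}^{2nb}\dim\ker\dirac_M^{S^{\otimes i}},
\]
where spinors of both chiralities are counted. The term $i=1$ counts harmonic forms, so $h(M)\geq2$. Witten's rigidity theorem extends as follows.

\begin{theorem}\label{thm:rigid}
There is a number $\kappa$, depending only on $n$ and $b$, such that every finite $p$-group $\Gamma$ of $\Spin$-automorphisms of $M$ has a subgroup $\Gamma'$ of index at most $h(M)^{\kappa}$ for which
\[
\ind_{\Gamma'}(\dirac^V_M)\in\Z\cdot[\C]\qquad\text{for all Witten representations $V$.}
\]
Here $[\C]$ is the class of the trivial representation.
\end{theorem}

So finitely many kernels control the action on infinitely many indices. In particular, an automorphism of prime order $p$ can act nontrivially on the elliptic genus only if $h(M)\geq p^{1/\kappa}$ for every invariant metric.

Under curvature bounds, the index of $\Gamma'$ is bounded uniformly. No lower bound on the volume is required.

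\begin{corollary}\label{cor:curv}
Let $D,\Lambda>0$ and $\theta>n/2$. Suppose that $M$ has sectional curvature at least $-1$ and diameter at most $D$, and that the mean value of $|\mathrm{Rm}|^{\theta}$ is at most $\Lambda$. Then for all primes $p$, the index of $\Gamma'$ in Theorem \ref{thm:rigid} can be bounded in terms of $n$, $D$, $\theta$ and $\Lambda$ only.
\end{corollary}

For the vanishing theorem, only the untwisted operator is needed.

\begin{corollary}\label{cor:AH}
\leavevmode
\begin{enumerate}
\item Let $C$ be a cyclic $p$-group of $\Spin$-automorphisms of $M$ such that $\ind_C(\dirac_M)$ is $h$-sparse. If $|C|>J(h)$, then $\hat A(M)=0$.
\item Let $G$ be a connected Lie group with maximal compact subgroup $K$, acting properly and cocompactly on a connected manifold $\mathcal M$. Suppose that $G/K$ and $\mathcal M$ have $G$-equivariant $\Spin$-structures. Let $C$ be a cyclic $p$-group of $\Spin$-automorphisms of $\mathcal M$ commuting with $G$, such that at most $h$ characters of $C$ have a nonzero coefficient in
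\[
\ind_{G\times C}(\dirac_{\mathcal M})\in K_\bullet(C^*_rG)\otimes R(C).
\]
If $|C|>(2h)^{\kappa'}$, then $\ind_G(\dirac_{\mathcal M})=0$. Here $\kappa'$ depends only on $\dim\mathcal M$ and $\dim H^*(\mathcal M;\F_p)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The dependence on $h$ cannot be removed, nor be made sublinear. By Theorem 1.4 in \cite{HSS}, there is a closed $\Spin$-manifold $M_1$ with $\hat A(M_1)\neq0$ that fibres over $S^1$ with connected fibre. Its $p$-fold cyclic covers $M_p$ have the same fibre, so $\dim H^*(M_p;\F_p)$ is bounded. But the $\Z/p$-index of $\dirac_{M_p}$ is $\hat A(M_1)$ times the regular representation.
\end{remark}

\begin{remark}
We do not claim that the exponents above are optimal, and we prove nothing about elements whose order is not a prime power. For such elements Smith theory gives no control over the fixed point set.
\end{remark}

\section{$\Spin$-structures near fixed point sets}\label{sec:data}

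Write $\R^n=\C^r$, and let $\T<\Spin(n)$ be the maximal torus that rotates the $r$ coordinate lines. Homomorphisms $\mu\colon S^1\to\T$ correspond to vectors $(m_1,\dots,m_r)\in\Z^r$ with even sum. We set $\|\mu\|:=\max_j|m_j|$. The character $\chi_V$ of $V\in R(\Spin(n))$ is regarded as a function on the complexification of $\T$. For $\sigma:=\chi_{S^+}-\chi_{S^-}$ and $x\in\C^r$, we have
\[
\sigma(e^x)=\prod_{j=1}^r(e^{x_j/2}-e^{-x_j/2}).
\]

Let $Z_\mu$ and $Z_g$ be the centralisers in $\Spin(n)$ of $\mu$ and of an element $g\in\T$. Both are connected, the latter because $\Spin(n)$ is simply connected \cite{Borel}. The fixed subspaces $(\R^n)^\mu$ and $(\R^n)^g$ are sums of coordinate lines, and we give them their complex orientations. Let $e_\mu(x)$ and $e_g(x)$ be the products of the corresponding variables $x_j$. A power series in $x$ that is invariant under the Weyl group of $Z_\mu$ or $Z_g$ is viewed as a characteristic class of principal bundles with that structure group.

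A \emph{fixed point datum} consists of a closed, connected manifold $F$, a nontrivial homomorphism $\mu\colon S^1\to\T$, a principal $Z_\mu$-bundle $Q\to F$, and an isomorphism $TF\cong Q\times_{Z_\mu}(\R^n)^\mu$. Then
\[
\nu_F:=Q\times_{Z_\mu}((\R^n)^\mu)^{\perp}
\]
is an $n$-manifold with an $S^1$-equivariant $\Spin$-structure and fixed point set $F$. Define
\begin{equation}\label{eq:local}
a_F^V(t):=\int_F\frac{e_\mu(x)\,\chi_V(\mu(t)e^x)}{\sigma(\mu(t)e^x)}.
\end{equation}
For a finite family of data, possibly empty, put $R^V:=\sum_Fa_F^V$.

We use the Lefschetz formula of \cite{AS} in the following form, with the grading of the spinor bundle chosen so that no overall sign appears. If $\gamma$ is a $\Spin$-automorphism of a closed manifold, then the value at $\gamma$ of the index of $\dirac^V$ is a sum over the components $F$ of the fixed point set. The contribution of $F$ is the integral of the Chern character $\ch_\gamma(V)\in H^{\mathrm{even}}(F;\C)$ against a class that is independent of $V$. If $F$ carries a datum, and $\gamma$ acts on the restriction of the $\Spin$-structure to $F$ in the same way as $t\in S^1$, then this contribution is $a_F^V(t)$.

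\begin{lemma}\label{lem:local}
Consider a family of fixed point data with $\sum_F\dim H^*(F;\Q)\leq b$, and with $\|\mu\|\leq w$ for each of its members.
\begin{enumerate}
\item For $V\in\cV_b$, one has $R^V=A/\Delta$, where $A,\Delta\in\Q[t^{\pm1}]$ have all their exponents in $[-bn^2w,bn^2w]$, and $\Delta$ is a product of factors $t^m-1$ with $1\leq m\leq w$.
\item For the trivial representation $V=1$, the function $R^1$ vanishes at $0$ and $\infty$.
\item Extend $V\mapsto R^V$ linearly over $\Q[t^{\pm1}]$. There are polynomials $f_j(Y,t)\in\Q[t^{\pm1}][Y]$, monic of degree at most $b$ in $Y$, such that this map vanishes on the ideal generated by $f_1(\lambda_1,t),\dots,f_r(\lambda_r,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m>0$, the coefficient of $y^i$ in $(t^{m/2}e^{y/2}-t^{-m/2}e^{-y/2})^{-1}$ is $t^{m/2}(t^m-1)^{-i-1}$ times a polynomial in $t^m$ of degree at most $i$. It tends to zero at $0$ and $\infty$. Only $i\leq r$ contributes to \eqref{eq:local}, and half-integral powers of $t$ disappear because $\sum_j m_j$ is even. This proves the second claim. It also shows that
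\[
\Delta:=\prod_F\prod_{m_j\neq0}(t^{|m_j|}-1)^{r+1}
\]
is a common denominator. Its degree is at most $2br^2w$. The exponents of $t$ in $\chi_V(\mu(t)e^x)$ have absolute value at most $rw$ if $V$ is fundamental, and hence at most $2br^2w$ if $V\in\cV_b$. The first claim follows, since $4r^2=n^2$.

The map $V\mapsto R^V$ factors through the ring homomorphism $V\mapsto(\chi_V(\mu(t)e^x))_F$ into $\bigoplus_FH^{\mathrm{even}}(F;\Q)[t^{\pm1}]$. This algebra is free of rank at most $b$ over $\Q[t^{\pm1}]$. Take $f_j$ to be the characteristic polynomial of multiplication by the image of $\lambda_j$.
\end{proof}

The next result will produce the manifold $X$.

\begin{proposition}\label{prop:realise}
Consider a finite family of fixed point data such that $R^V$ is a Laurent polynomial for all $V\in R(\Spin(n))$. Then there are $k\geq1$ and a closed $n$-manifold $X$ with an $S^1$-action and an $S^1$-equivariant $\Spin$-structure, whose fixed point data are $k$ copies of the given family.
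\end{proposition}

\begin{proof}
Call a compact $n$-manifold $U$ with an $S^1$-equivariant $\Spin$-structure \emph{admissible} if $\partial U$ contains no fixed points and the fixed point data of $U$ are a positive multiple of the given family. The union of the disc bundles of the $\nu_F$ is admissible. Suppose that $U$ is admissible and that all stabilisers on $\partial U$ have order at most $m$. We construct an admissible manifold for which they have order less than $m$. For $m=1$ this means that the boundary is empty, so the proposition follows by descending induction.

\emph{Step 1: the stratum to be removed.} Let $\xi=e^{2\pi i/m}$, and let $P_U$ be the $\Spin$-structure of $U$. Let $g\in\T$ run over representatives of the conjugacy classes in $\Spin(n)$ with $g^m=1$. The set
\[
P_g:=\{v\in P_U;\ \xi v=vg\}
\]
is a principal $Z_g$-bundle over a submanifold $U_g$, and $U^\xi$ is the disjoint union of the $U_g$. We have $TU_g=P_g\times_{Z_g}(\R^n)^g$, so $U_g$ is oriented. Write $2d$ for its dimension.

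Let $S^1\times Z_g$ act on $P_g$ by $v\cdot(t,z)=t^{-1}vz$. All points of $\partial U_g$ have stabiliser $\langle\xi\rangle$. Hence the connected group
\[
H_g:=(S^1\times Z_g)/\langle(\xi,g)\rangle
\]
acts freely on $\partial P_g$. The quotient is the closed manifold $B_g:=\partial U_g/S^1$, and
\begin{equation}\label{eq:structure}
TB_g\oplus\R^2\cong\partial P_g\times_{H_g}(\R^n)^g.
\end{equation}
The two trivial lines are the orbit direction and the outward normal.

\emph{Step 2: the characteristic numbers of $\partial P_g\to B_g$ vanish.} Let $W$ be the Weyl group of $\Spin(n)$. The stabiliser $W_g$ of $g$ is the Weyl group of $Z_g$, and
\[
H^*(BH_g;\C)=\C[u]\otimes\C[x]^{W_g},
\]
where $u$ generates $H^2(BS^1)$. An element $\alpha$ of this ring defines an $S^1$-equivariant cohomology class on $U_g$. For each fixed component $F\subset U_g$, conjugate $\mu$ by an element of $W$ so that $\mu(\xi)=g$. The restriction of $\alpha$ to $F$ is then $\alpha(u,x+u\mu)$. Set
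\[
I_g(\alpha):=\sum_{F\subset U_g}\int_F\frac{\alpha(u,x+u\mu)}{\prod_{m_j\neq0,\ \xi^{m_j}=1}(x_j+m_ju)}.
\]
The denominator is the equivariant Euler class of the normal bundle of $F$ in $U_g$. If $\alpha$ is a homogeneous polynomial of degree $i$, then $I_g(\alpha)\in\C u^{i-d}$. So $I_g$ extends to power series. The localisation formula for manifolds with boundary \cite{Kalkman} states that $\int_{B_g}\alpha$ is a fixed nonzero multiple of the residue of $I_g(\alpha)$ at $u=0$. It therefore suffices to show that $I_g(\alpha)$ has no pole for $\alpha\in\C[x]^{W_g}$.

The series $A_g(x):=e_g(x)/\sigma(ge^x)$ is a unit in $\C[[x]]^{W_g}$. For $F\subset U_g$ we have $\mu(\xi e^u)e^x=ge^{x+u\mu}$. So \eqref{eq:local} gives
\begin{equation}\label{eq:expand}
\sum_{F\subset U}a^V_F(\xi e^u)=\sum_{g}I_{g}\bigl(A_{g}(x)\chi_V(ge^x)\bigr).
\end{equation}
By hypothesis, the left hand side has no pole at $u=0$, for any $V\in R(\Spin(n))\otimes\C$.

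This ring consists of the $W$-invariant regular functions on the complexification of $\T$. Such a function can have any prescribed $W_g$-invariant $r$-jets at the finitely many non-conjugate points $g$. Indeed, by the Chinese remainder theorem there is a regular function with the translated jets at all points of their $W$-orbits, and we average it over $W$. Given $g$ and $\alpha$, choose $V$ whose $r$-jet at $g$ is that of $\alpha/A_g$, and whose $r$-jets at the other representatives are zero. Terms of degree greater than $r$ contribute no pole to \eqref{eq:expand}. Hence $I_g(\alpha)$ has no pole.

\emph{Step 3: a null-bordism.} Consider the bordism group of manifolds with a principal $H_g$-bundle and a stable isomorphism as in \eqref{eq:structure}. By the Pontryagin--Thom construction and the Thom isomorphism, its rationalisation is $H_*(BH_g;\Q)$. By Step 2, there is therefore an integer $k'\geq1$ such that for every $g$, the union of $k'$ copies of $B_g$ bounds a manifold $B_g'$ with a principal $H_g$-bundle $P_g'$ and a stable isomorphism
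\begin{equation}\label{eq:filling}
TB'_g\oplus\R\cong P'_g\times_{H_g}(\R^n)^g
\end{equation}
extending \eqref{eq:structure}. Here the inward normal of $B'_g$ corresponds to the outward normal of $U_g$. The bundles in \eqref{eq:filling} have rank $2d$, the dimension of $B'_g$ is $2d-1$, and the pair $(O,O(2d))$ is $(2d-1)$-connected. So we may take \eqref{eq:filling} to be an actual isomorphism.

\emph{Step 4: gluing.} The group $Z_g$ embeds in $H_g$. Let $D_g$ be the unit disc in $((\R^n)^g)^\perp$, and set
\[
E_g:=P'_g\times_{Z_g}D_g.
\]
This is a disc bundle over $P'_g/Z_g$, which is a principal $S^1/\langle\xi\rangle$-bundle over $B'_g$. By \eqref{eq:filling}, the pullback of $P_g'\times_{Z_g}\Spin(n)$ is an $S^1$-equivariant $\Spin$-structure on $E_g$. The part of $E_g$ over $\partial B'_g$ is identified, compatibly with these structures, with $k'$ copies of a tubular neighbourhood of $\partial U_g$ in $\partial U$. Attach all $E_g$ to $k'$ copies of $U$ in this way, and smooth the corners.

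No fixed points have been added. All points of the old boundary that are fixed by $\xi$ have become interior. The new boundary points lie in the sphere bundles of the $E_g$. Their stabilisers are proper subgroups of $\langle\xi\rangle$, because $g$ fixes no point of $\partial D_g$. This completes the induction step.
\end{proof}

\section{Sparse characters}\label{sec:sparse}

In this section, $C$ is a cyclic $p$-group of $\Spin$-automorphisms of $M$, with generator $\gamma$. By Smith theory (see Chapter III of \cite{Bredon}), every $\delta\in C$ satisfies
\begin{equation}\label{eq:smith}
\dim H^*(M^\delta;\Q)\leq\dim H^*(M^\delta;\F_p)\leq b.
\end{equation}
We write $\zeta_N:=e^{2\pi i/N}$. We first find a power of $\gamma$ whose rotation angles are small at all of its fixed points.

\begin{lemma}\label{lem:small}
For every integer $L\geq1$ there is an integer $j$, with $1\leq j\leq(2L)^{rs}$, such that the following holds. Let $1\leq a<L/2$, and suppose that $\delta=\gamma^{ja}$ has order $N>1$. Then every component $F$ of $M^\delta$ carries a fixed point datum with $\|\mu\|\leq aN/L$, such that $Q$ is a reduction of $P|_F$ and $\delta$ acts on $P|_F$ as $\zeta_N\in S^1$ does.
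\end{lemma}

\begin{proof}
Let $\cF$ be the set of all components of fixed point sets of subgroups of $C$, including $M$ itself. We claim that $|\cF|\leq s$. The subgroups of $C$ form a chain, so each $F\in\cF$ other than $M$ lies in a smallest strictly larger $F'\in\cF$. Let $C_{F'}$ be the pointwise stabiliser of $F'$, and let $C^+$ be the next larger subgroup of $C$. Then $C^+$ fixes $F$. The component of $M^{C^+}$ containing $F$ is properly contained in $F'$, so it equals $F$. By \eqref{eq:smith}, each $F'$ thus arises from at most $b$ elements $F$. All codimensions are even, so $|\cF|\leq1+b+\dots+b^r$.

For $F\in\cF$, let $i_F$ be the index of $C_F$ in $C$. Choose $v_F\in P|_F$ with $\gamma^{i_F}v_F\in v_F\T$. Since $\T$ is divisible, there is $y_F\in\R^r$ with $\gamma^{i_F}v_F=v_F\exp(2\pi i\,i_Fy_F)$. Then
\[
\gamma^lv_F=v_F\exp(2\pi i\,ly_F)\qquad\text{whenever }\gamma^l\in C_F.
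\]
Apply Dirichlet's theorem to the at most $rs$ coordinates of the vectors $y_F/2$. This gives $j\leq(2L)^{rs}$ with $jy_F\in2\Z^r+[-1/L,1/L]^r$ for all $F\in\cF$.

Let $F$ be a component of $M^\delta$. Then $\delta v_F=v_Fg$, where $g=\exp(2\pi iy)$ and $y\in[-a/L,a/L]^r$. As $g^N=1$, the vector $\mu:=Ny$ is a homomorphism $S^1\to\T$, and $\mu(\zeta_N)=g$. It is nontrivial, because a $\Spin$-automorphism of a connected manifold that fixes a point of $P$ is the identity.

Since $a/L<1/2$, a root or a weight of $\R^n$ is trivial on $g$ if and only if it is trivial on $\mu$. Hence $(\R^n)^g=(\R^n)^\mu$, and the connected groups $Z_g$ and $Z_\mu$ are equal. The conjugacy class by which $\delta$ acts on the fibres of $P|_F$ is constant along $F$. So $Q:=\{v\in P|_F;\ \delta v=vg\}$ is the required reduction.
\end{proof}

An element of $\Q[t]/(t^N-1)$ will be identified with its coefficient function on $\Z/N$. If $N>1$ is a power of $p$, then the minimal polynomial of $\zeta_N$ is $\sum_{i=0}^{p-1}t^{iN/p}$. So \emph{an element that vanishes at $\zeta_N$ is periodic with period $N/p$}. The next lemma turns an equality of numbers into the absence of poles.

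\begin{lemma}\label{lem:gap}
Let $N>1$ be a power of $p$, and let $\chi\in\Q[t^{\pm1}]$ have at most $h$ terms. Let $A,\Delta\in\Q[t^{\pm1}]$, with $\Delta\neq0$, have all their exponents in $[-\ell,\ell]$, where $\ell<N/(4(h+1)^2)$. If $\chi(\zeta_N)\Delta(\zeta_N)=A(\zeta_N)$, then $A/\Delta$ is a Laurent polynomial with exponents in $[-2\ell,2\ell]$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $0$ and the exponents of $\chi$, so that $|\Sigma|\leq h+1$. We first find an integer $N'\geq N/(2(h+1))$ and a root of unity $\omega$ such that
\begin{equation}\label{eq:cong}
\chi\Delta\equiv A\pmod{t^{N'}-\omega}.
\end{equation}

If $p<2(h+1)$, take $N'=N/p$ and $\omega=\zeta_p$. Then $t^{N'}-\omega$ is the minimal polynomial of $\zeta_N$ over $\Q(\zeta_p)$, so \eqref{eq:cong} holds.

Suppose that $p\geq2(h+1)$. Modulo $t^N-1$, the element $\chi\Delta-A$ has period $N/p$ and is supported within distance $\ell$ of $\Sigma$. It thus vanishes on an open arc of length at least
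\[
\frac N{h+1}-2\ell>\frac{N}{2(h+1)}\geq\frac Np.
\]
So it is zero, and \eqref{eq:cong} holds with $N'=N$ and $\omega=1$.

In both cases, the image of $\Sigma$ in $\Z/N'$ leaves a gap of length at least $N'/(h+1)>2\ell$. It therefore has a set of representatives that contains $0$ and lies in an interval of length less than $N'-2\ell$. Replace $\chi$ by a congruent element $\chi'\in\C[t^{\pm1}]$ with these exponents. Then $\chi'\Delta-A$ is divisible by $t^{N'}-\omega$, while its exponents lie in an interval of length less than $N'$. Hence $A=\chi'\Delta$. Comparing highest and lowest terms gives the bound on the exponents.
\end{proof}

The Lefschetz formula at $\delta$ says nothing about the value of the index at the identity element. We use sparsity a second time to obtain this information.

\begin{proposition}\label{prop:lift}
Let $\cV\subset\cV_b$, and suppose that $\ind_C(\dirac^V_M)$ is $h$-sparse for all $V\in\cV$. Then there is an element $\delta\in C$, of some order $N$, such that $[C:\langle\delta\rangle]\leq J(h)$ and such that, if $N>1$, the following holds. The components of $M^\delta$ carry fixed point data as in Lemma \ref{lem:small}, and for all $V\in\cV$, the function $R^V$ of this family is a Laurent polynomial satisfying
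\begin{equation}\label{eq:agree}
\ind_C(\dirac^V_M)(\delta^a)=R^V(\zeta_N^a)\qquad\text{for all }a\in\Z.
\end{equation}
\end{proposition}

\begin{proof}
Take $j$ as in Lemma \ref{lem:small}, for $L=65bn^2h^4$. If $p>2h$, put $i_0=0$. Otherwise, let $i_0$ be minimal with $p^{i_0}>h$. In both cases $p^{i_0}\leq2h^2<L/2$. Set $\delta_i:=\gamma^{jp^i}$ and $\delta:=\delta_{i_0}$. The index of $\langle\delta\rangle$ is at most $jp^{i_0}\leq J(h)$. We may assume that $\delta\neq1$.

For $0\leq i\leq i_0$, the order of $\delta_i$ is $N_i=N_0/p^i$, and its fixed point data satisfy $\|\mu\|\leq N_0/L$. Put
\[
\ell:=\frac{bn^2N_0}{L}=\frac{N_0}{65h^4}<\frac{N_i}{8(h+1)^2},
\qquad I:=[-2\ell,2\ell].
\]
The length of $I$ is less than $N_i/8$.

Fix $V\in\cV$. Identify $R(\langle\delta_i\rangle)$ with $\Z[t]/(t^{N_i}-1)$, where $t(\delta_i)=\zeta_{N_i}$. Restriction to $\langle\delta_{i+1}\rangle$ is then the quotient map. Let $\chi_i$ be the restriction of $\ind_C(\dirac_M^V)$ to $\langle\delta_i\rangle$, which is $h$-sparse. Let $R_i$ be the function $R^V$ for the data on $M^{\delta_i}$. The Lefschetz formula gives $\chi_i(\zeta_{N_i})=R_i(\zeta_{N_i})$. By \eqref{eq:smith} and Lemmas \ref{lem:local} and \ref{lem:gap}, $R_i$ is a Laurent polynomial with exponents in $I$. The function
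\[
\varepsilon_i:=\chi_i-R_i
\]
on $\Z/N_i$ is constant on the cosets of the subgroup of order $p$, and equals $\chi_i$ outside the image of $I$. We have to show that $\varepsilon_{i_0}=0$.

Suppose that $p>2h$. Each coset has at least $7p/8-1>h$ points outside the image of $I$. So $\chi_0$ vanishes at one of them, and $\varepsilon_0=0$.

Suppose that $p\leq2h$. Let $n_i$ be the number of points outside the image of $I$ at which $\chi_i$ is nonzero. If $c\in\Z/N_{i+1}$ is counted by $n_{i+1}$, then its $p$ preimages in $\Z/N_i$ form a coset outside the image of $I$. On this coset $\chi_i=\varepsilon_i$ is constant, with value $\chi_{i+1}(c)/p\neq0$. Hence $n_{i+1}\leq n_i/p$, and $n_{i_0}\leq h/p^{i_0}<1$. So $\varepsilon_{i_0}$ is supported in the image of $I$. That set contains no coset, so $\varepsilon_{i_0}=0$.
\end{proof}

\section{Proofs of the results}

\noindent\emph{Proof of Theorem \ref{thm:transfer}.}
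Take $\delta$ as in Proposition \ref{prop:lift}, for $\cV=\cV_b$. Let $C':=\langle\delta\rangle$, embedded in $S^1$ by $\delta\mapsto\zeta_N$. If $\delta=1$, then we can take $X=M$ with the trivial action. Suppose that $\delta\neq1$.

By the third part of Lemma \ref{lem:local}, every $R^V$ is a $\Q[t^{\pm1}]$-linear combination of those with $V\in\cV_b$. So all $R^V$ are Laurent polynomials. Proposition \ref{prop:realise} now gives $k$ and $X$ with the first property, and the Lefschetz formula on $X$ gives
\[
\ind_{S^1}(\dirac^V_X)=k\,R^V.
\]

It remains to prove \eqref{eq:agree} for all $V$. Fix $a$, and view both sides as linear functionals on $\C[\lambda_1,\dots,\lambda_r]$. The right hand side vanishes on the ideal generated by the elements $f_j(\lambda_j,\zeta_N^a)$. The left hand side factors through the algebra homomorphism
\[
\ch_{\delta^a}\colon\C[\lambda_1,\dots,\lambda_r]\to H^{\mathrm{even}}(M^{\delta^a};\C),
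\]
whose target has dimension at most $b$. So it vanishes on the ideal generated by elements $f'_j(\lambda_j)$, where the $f_j'$ are monic of degree at most $b$. The difference of the two functionals thus vanishes on the ideal generated by the products $f_j(\lambda_j,\zeta_N^a)f'_j(\lambda_j)$. The quotient by this ideal is spanned by $\cV_b$, on which the functionals agree. Hence they are equal.
\hfill$\square$

\medskip\noindent\emph{Proof of Theorem \ref{thm:rigid}.}
We have $S\otimes S\cong\Lambda^*T$, so every $V\in\cV_b$ is a summand of $S^{\otimes i}$ for some $i\leq2nb$. Hence Theorem \ref{thm:transfer} applies to every cyclic subgroup $C=\langle\gamma\rangle$ of $\Gamma$, with $h=h(M)$. Write $J=J(h(M))$, and let $e\geq 1$ be the largest power of $p$ with $e\leq J$. Then $\gamma^e\in C'$. By Theorem \ref{thm:transfer} and the second part of Theorem \ref{thm:circle},
\begin{equation}\label{eq:powers}
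\ind_\Gamma(\dirac^V_M)(\gamma^e)=\ind_\Gamma(\dirac_M^V)(1)
\end{equation}
for all $\gamma\in\Gamma$ and all Witten representations $V$. If $p>J$, then $e=1$ and we take $\Gamma'=\Gamma$. Suppose that $p\leq J$. We look for a subgroup that consists of $e$th powers.

Mann and Su \cite{MS} bound the rank of an elementary abelian $p$-group acting effectively on $M$ in terms of $n$ and $b$. The kernel of the action by $\Gamma$ on $M$ has order at most two. So all abelian subgroups of $\Gamma$ are generated by $\rho_0=\rho_0(n,b)$ elements. A maximal abelian normal subgroup of a finite $p$-group is its own centraliser. Moreover, a $p$-group of automorphisms of a finite abelian $p$-group with $\rho_0$ generators is generated by $\rho_0(5\rho_0-1)/2$ elements (Lemma 5 in \cite{Roseblade}). So all subgroups of $\Gamma$ are generated by $\rho=\rho(n,b)$ elements.

By Theorem 2.13 in \cite{DDMS}, such a group has a powerful subgroup $\Gamma_0$ of index at most $p^{c}$, where $c=\rho(1+\lceil\log_2\rho\rceil)$. In a powerful $p$-group with $\rho$ generators, the $e$th powers form a subgroup of index at most $e^\rho$ (Theorem 2.7 and Corollary 2.8 in \cite{DDMS}). Let $\Gamma'$ be this subgroup of $\Gamma_0$. By \eqref{eq:powers}, the characters in question are constant on $\Gamma'$. Finally,
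\[
[\Gamma:\Gamma']\leq J^{c+\rho}\leq h(M)^\kappa
\]
for some $\kappa=\kappa(n,b)$, since $h(M)\geq2$.
\hfill$\square$

\medskip\noindent\emph{Proof of Corollary \ref{cor:curv}.}
Gromov's theorem \cite{Gromov} bounds the total Betti number of $M$, over any field, in terms of $n$ and $D$. So one value of $b$ serves for all $p$. By the Lichnerowicz formula, the square of each operator in the definition of $h(M)$ is $\nabla^*\nabla+\mathcal R$, where $|\mathcal R|\leq c(n,b)|\mathrm{Rm}|$. The dimension of the kernel of such an operator is bounded in terms of $n$, the rank of the bundle, a lower Ricci bound, an upper diameter bound, $\theta>n/2$, and the mean value of $|\mathcal R|^\theta$; see \cite{Gallot,Berard}. So $h(M)$ is bounded, and Theorem \ref{thm:rigid} applies.
\hfill$\square$

\medskip\noindent\emph{Proof of Corollary \ref{cor:AH}.}
For the first part, apply Proposition \ref{prop:lift} with $\cV=\{1\}$. Since $|C|>J(h)$, we have $\delta\neq1$. The Laurent polynomial $R^1$ vanishes at $0$ and $\infty$ by Lemma \ref{lem:local}. As in \cite{AH}, it is therefore zero. Taking $a=0$ in \eqref{eq:agree} gives $\hat A(M)=0$.

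For the second part, suppose that $\ind_G(\dirac_{\mathcal M})\neq0$. Abels' theorem \cite{Abels}, applied to the almost connected group $G\times C$, gives a closed, connected $K\times C$-manifold $M_0$ with $\mathcal M\cong G\times_KM_0$. By Theorems 2 and 3 in \cite{HM} and their proof, $K$ acts trivially on $M_0$ and $\hat A(M_0)\neq0$. So $\mathcal M\cong G/K\times M_0$, with $C$ acting on the second factor, and
\[
\ind_{G\times C}(\dirac_{\mathcal M})=\ind_G(\dirac_{G/K})\otimes\ind_C(\dirac_{M_0}).
\]
The first factor has infinite order, by injectivity of Dirac induction. Hence $\ind_C(\dirac_{M_0})$ is $h$-sparse. Furthermore, $M_0$ is homotopy equivalent to $\mathcal M$. If $M_0$ is a point, then $|C|\leq2$. Otherwise its dimension is a positive multiple of four, and the first part gives $|C|\leq J(h)$. In either case $|C|\leq(2h)^{\kappa'}$ for a suitable $\kappa'$.
\hfill$\square$

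\end{document}
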